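\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hil}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\cj}{\overline}

\begin{document}

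\title[Sharp well-posedness for the extended SBO system]{Sharp global well-posedness for the extended Schr\"odinger-Benjamin-Ono system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35Q35, 35Q55}
\keywords{global well-posedness, Schr\"odinger-Benjamin-Ono system, Jost functions, interaction Morawetz identity}

\begin{abstract}
We prove that the extended Schr\"odinger-Benjamin-Ono system is globally well-posed in $H^{s+\frac12}(\R)\times H^s(\R)$ for every $s>-\frac12$, for data of any size. When the Benjamin-Ono nonlinearity is present, we also show norm inflation at $s=-\frac12$, so the range is optimal. Previously, local well-posedness was known for $s\ge0$, and global well-posedness in the energy space under a small mass assumption. The proof combines a change of variables that linearizes the high frequencies of the Benjamin-Ono flow with a bilinear estimate, uniform in time, for Schr\"odinger equations with rough potentials.
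\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the initial value problem on the line for the extended Schr\"odinger-Benjamin-Ono system (eSBO):
\begin{equation}\label{SBO}
\left\{\begin{aligned}
&i\dt u+\dx^2u=uv+\beta|u|^2u,\\
&\dt v-\Hil\dx^2v=\dx(|u|^2-\rho v^2),\\
&(u,v)|_{t=0}=(u_0,v_0).
\end{aligned}\right.
\end{equation}
Here $u$ is a complex short wave, $v$ is a real long wave, $\beta,\rho\in\R$, and $\Hil$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The flow conserves the mass $\|u\|_{L^2}^2$, a momentum, and an energy with quadratic part $\|\dx u\|_{L^2}^2+\frac12\||\dx|^{1/2}v\|_{L^2}^2$. This singles out the scale
\[
\HH^s:=H^{s+\frac12}(\R;\C)\times H^s(\R;\R),\qquad \HH^\infty:=\bigcap_s\HH^s,
\]
in which $\HH^{1/2}$ is the energy space.

For $\rho=0$ the problem is semilinear and has been solved by contraction arguments; see \cite{BOP,Pecher,AMP}. For $\rho\ne0$, setting $u=0$ and $q=\rho v$ gives the Benjamin-Ono equation (BO)
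\begin{equation}\label{BO}
\dt q=\Hil\dx^2q-\dx(q^2),
\end{equation}
to which Picard iteration in Sobolev spaces does not apply \cite{MST}. Tao's gauge transform \cite{Tao} led to the $L^2$ theory of \eqref{BO} in \cite{IK,MP}. Complete integrability later gave well-posedness for $s>-\frac12$, first on the circle \cite{GKT} and then, in work of Killip-Laurens-Vi\c san \cite{KLV}, on the line. The system \eqref{SBO} is not known to be integrable.

For $\rho\neq0$, Linares-Mendez-Pilod \cite{LMP} proved local well-posedness of \eqref{SBO} in $\HH^s$ for $s>\frac54$. Dai-Forlano \cite{DF} lowered this to $s\ge0$, and obtained global solutions in $\HH^{1/2}$ when $\|u_0\|_{L^2}$ is small. They also deduced ill-posedness for $s<-\frac12$ from \cite{BL}. Correa-Casta\~neda \cite{CC} treated a finite depth version of the system for $s\ge0$. Two questions are left open in \cite{DF}: whether the small mass assumption is needed, and what happens for $-\frac12\le s<0$. We answer both.

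\begin{theorem}\label{THM:GWP}
Let $\beta,\rho\in\R$ and $s>-\frac12$. Then \eqref{SBO} is globally well-posed in $\HH^s$. That is, every datum in $\HH^\infty$ gives rise to a unique solution in $C(\R;\HH^\infty)$, and for each $T>0$ the solution map extends uniquely to a continuous map $\HH^s\to C([-T,T];\HH^s)$. The solutions satisfy
\begin{equation}\label{growth}
\|(u,v)(t)\|_{\HH^s}\le C_1\exp\big(C_2(1+\|u_0\|_{L^2}^4)|t|\big),
\end{equation}
where $C_2$ depends only on $s,\beta,\rho$, and $C_1$ also depends on a bound for $\|(u_0,v_0)\|_{\HH^s}$. Moreover, the solution map is Lipschitz on each bounded set of data on which $\widehat{v_0}|_{(-1,1)}$ is fixed.
\end{theorem}

For $s\ge0$, these solutions solve \eqref{SBO} in the sense of distributions. By continuous dependence they coincide with those of \cite{DF}, which are therefore all global. For $s<0$ we use the same notion of solution as \cite{GKT,KLV}, namely the limit of smooth solutions. We make no claim of unconditional uniqueness.

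The range in Theorem~\ref{THM:GWP} cannot be enlarged when $\rho\ne0$.

\begin{theorem}\label{THM:ILL}
Let $\rho\ne0$. There are smooth global solutions $(0,v_j)$ of \eqref{SBO} such that $\|v_j(0)\|_{H^{-1/2}}\to0$, while $\|v_j(t)\|_{H^{-1/2}}\to\infty$ for every $t>0$.
\end{theorem}

Together with the result for $s<-\frac12$ quoted above, this shows that for $\rho\ne0$ the system is well-posed in $\HH^s$ if and only if $s>-\frac12$. On the circle, ill-posedness of BO at $s=-\frac12$ is due to \cite{GKT}. We deduce Theorem~\ref{THM:ILL} from the soliton resolution theorem in the preprint of Gassot-G\'erard-Miller \cite{GGM}. Theorem~\ref{THM:GWP} does not depend on that result.

Let us describe the proof of Theorem~\ref{THM:GWP}. We study the two equations separately. They communicate only through the norms of $v$ and $\dx|u|^2$ in $L^2_tH^s_x$.

The long wave solves BO with a force that is no smoother than the solution. We correct Tao's gauge transform by Jost functions of the Lax operator, so that the high frequencies evolve exactly linearly under the unforced flow. Jost functions for BO go back to \cite{FA,CW}; see also \cite{Wu,GGM}. Those works assume spatial decay of the potential. We factor out the gauge and use Carleson's theorem, and need only $q\in H^s$. The low frequencies are handled with the function $m=(\LL+\kappa)^{-1}q_+$ of \cite{KLV}, which also provides a conserved quantity equivalent to the squared $H^s$ norm (compare \cite{GKT,KLV}). Integrable structures have been used for smoothing perturbations of BO in \cite{CFLOP} and, on the circle, in \cite{GL}. As in \cite{IK,MP}, we compare only solutions whose difference has a bounded primitive.

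The short wave solves a linear Schr\"odinger equation with potential $v+\beta|u|^2$. We show that a small real potential in $L^2_tH^s_x$ preserves the bilinear Strichartz estimate at regularity $H^{s+\frac12}$, on time intervals of any length. The tool is an interaction Morawetz identity in the spirit of \cite{PV,CGT}. Estimating all translates at once, under a frequency envelope, is an idea we take from Ifrim-Tataru \cite{IT}.

After rescaling, both coupling terms carry a small factor $\delta$, and the two estimates close on a time interval of length comparable to $\delta^{-2}$. In the original variables, this is a time step that depends only on the mass. Iteration then gives exponential growth, as in the method of Colliander-Holmer-Tzirakis \cite{CHT}.

Section~\ref{SEC:pre} collects notation and quoted results. Sections~\ref{SEC:BO} and~\ref{SEC:S} treat the BO-part and the Schr\"odinger-part. The two theorems are proved in Section~\ref{SEC:WP}.

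\section{Preliminaries}\label{SEC:pre}

\subsection{Notation}
We fix $s>-\frac12$ and put
\[
\sigma=s+\tfrac12,\qquad \gamma=\tfrac12\min(\sigma,1).
\]
Implicit constants depend only on $s,\beta,\rho$. A function on $[0,T]\times\R$ is called \emph{smooth} if it belongs to $C([0,T];H^\infty)$. We write $f'=\dx f$, $D=-i\dx$ and $f^z(x)=f(x+z)$. The \emph{spectrum} of $f$ is the support of $\widehat f$. The symbol $\dx^{-1}f$ denotes the primitive of $f$ that vanishes at $-\infty$.

Let $\eta$ be an even smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $P_{\le r}=\eta(D/r)$ for $r>0$. The letters $K,M,N$ denote dyadic numbers $\ge1$. We set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq2$. The sharp projections onto $\{\pm\xi>0\}$ and $\{\xi<c\}$ are $\Pi_\pm$ and $\Pi_{<c}$. We write $f_\pm=\Pi_\pm f$ and $H^r_\pm=\Pi_\pm H^r$.

\subsection{Product estimates}
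Let $\A$ be the space of complex functions with
\[
\|a\|_\A:=\|a\|_{L^\infty}+\|a'\|_{H^s}<\infty .
\]
Since $s+1>\frac12$, we have $H^{s+1}\subset\A$ and $\|(1-P_1)a\|_{H^{s+1}}\les\|a'\|_{H^s}$.

\begin{lemma}
The following estimates hold:
\begin{align}
\|fh\|_{H^s}&\les\|f\|_{H^s}\|h\|_{H^{s+1-\gamma}},\label{prod1}\\
\|fh\|_{H^{r-1}}&\les\|f\|_{H^s}\|h\|_{H^r}\qquad(-s\le r\le s+1),\label{prod2}\\
\|af\|_{H^s}&\les\|a\|_\A\|f\|_{H^s},\qquad\|ab\|_\A\les\|a\|_\A\|b\|_\A,\label{prod3}\\
\|P_{\le4}(fh)\|_{L^1}&\les\|f\|_{H^s}\|h\|_{H^{s+1}}.\label{prod4}
\end{align}
\end{lemma}

\begin{proof}
The first is the usual Sobolev product rule, as $s+1-\gamma>\max(\frac12,|s|)$. It contains the case $r=s+1$ of \eqref{prod2}. Duality gives the case $r=-s$, and interpolation gives the rest. For \eqref{prod3}, note that $P_1a$ has bounded derivatives of all orders, and apply \eqref{prod1} to $(1-P_1)a$. In \eqref{prod4} only products $P_Kf\,P_Nh$ with $K\sim N$ contribute, and $\sum_KK^{-1-2s}<\infty$.
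\end{proof}

\subsection{Two quoted results}

\begin{proposition}[{\cite[Theorem 1.1 and Section 4]{LMP}}]\label{PROP:LMP}
Let $k\ge2$. For data in $\HH^k$, the system \eqref{SBO} has a unique solution in $C([0,T];\HH^k)$, where $T>0$ is a non-increasing function of the norm of the data. The solution depends continuously on the data. If the data belong to $\HH^\infty$, the solution is smooth on some interval $[0,T']$ with $T'>0$.
\end{proposition}

\begin{proposition}[Carleson-Hunt \cite{Car,Hunt,LT}]\label{PROP:Car}
For $w\in L^2(\R)$, let $\mathcal C(x,\ld)=\int_0^xw(y)e^{i\ld y}dy$. Then $\|\sup_x|\mathcal C(x,\ld)|\|_{L^2_\ld}\les\|w\|_{L^2}$, and the limits $\mathcal C(\pm\infty,\ld)$ exist for almost every $\ld$.
\end{proposition}

\section{The gauge transform and the BO-part}\label{SEC:BO}

In this section we consider smooth real solutions $(v,g)$ of
\begin{equation}\label{fBO}
\dt v-\Hil\dx^2v+\rho\,\dx(v^2)=\dx g .
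\end{equation}

\begin{proposition}\label{PROP:BO}
There is $\eps_1\in(0,1]$ with the following properties.

\textup{(i)} If $(v,g)$ solves \eqref{fBO} on $[0,T]$ and $\|v\|_{L^\infty_TH^s}\le\eps_1$, then, uniformly in $T$,
\[
\|v\|_{L^\infty_TH^s}\les\|v(0)\|_{H^s}+\|\dx g\|_{L^1_TH^s}.
\]

\textup{(ii)} Let $(v_1,g_1)$ and $(v_2,g_2)$ be as in \textup{(i)}, with $T\le1$ and $\|g_1\|_{L^1_T\A}\le1$. Suppose that $v_1(0)-v_2(0)=n_0'$ for a real $n_0\in\A$. Then $v_1-v_2=\dx n$ for a real $n\in C([0,T];\A)$ with
\[
\|n\|_{L^\infty_T\A}\les\|n_0\|_\A+\|g_1-g_2\|_{L^1_T\A}.
\]
\end{proposition}

Suppose first that $\rho=0$. Then (i) and the bound for $\dx n$ in (ii) follow from the unitarity of $e^{t\Hil\dx^2}$. The bound for $P_1n$ in $L^\infty$ follows from the formula $n=n_0+\int_0^t(\Hil\dx(v_1-v_2)+g_1-g_2)dt'$.

From now on $\rho\ne0$. Replacing $(v,g)$ by $(\rho v,\rho g)$, we may assume $\rho=1$, and we then write $q$ for $v$.

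\subsection{The Lax pair and a conserved quantity}
Let $q\in H^\infty$ be real, let $F$ be a real primitive of $q$, and let $X=\Hil q'-q^2\in H^\infty$. For a quantity $\Theta$ depending on $F$, we write
\[
\dot\Theta=\tfrac{d}{d\tau}\Theta(F+\tau X)\big|_{\tau=0}
\]
for its derivative along the BO vector field. Thus $\dot F=X$ and $\dot q=-i(q_+''-q_-'')-2qq'$. For $\ld\in\R$, set
\[
\D_\pm f=\dot f-if''-2\ld f'\mp2q_\pm'f .
\]
Expanding both sides verifies the classical Lax identity \cite{Nak,BK,FA}
\begin{equation}\label{Lax}
\D_-(D-q-\ld)=(D-q-\ld)\D_+ .
\end{equation}
We will use it as follows. Suppose that $\D_+\varphi=c\varphi$ for a constant $c$, and let $r=-(D-q-\ld)\varphi$. Then $\D_-r=cr$. Since $q\varphi=(D-\ld)\varphi+r$, we obtain
\begin{equation}\label{density}
(q\varphi)^{\displaystyle\cdot}=(i\dx^2+2\ld\dx+c)(q\varphi)+2(D-\ld)(q_+'\varphi)-2q_-'r .
\end{equation}

On $H^\infty_+$, define
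\[
\LL f=(D+1)f-\Pi_+(qf),\qquad \PP f=-if''-2\Pi_+(qf)'+2q_+'f .
\]
The operator $\PP$ is skew-symmetric, and
\begin{equation}\label{Lax2}
\dot\LL=[\PP,\LL],\qquad\dot q_+=\PP q_+ ;
\end{equation}
see \cite{KLV}. The first identity is the projection of \eqref{Lax} by $\Pi_+$, and the second is the projection of the formula for $\dot q$.

For $\kappa\ge0$, \eqref{prod1} gives
\begin{equation}\label{res}
\|\Pi_+q(D+1+\kappa)^{-1}\|_{H^s_+\to H^s_+}\les(1+\kappa)^{-\gamma}\|q\|_{H^s}.
\end{equation}
Hence, for complex $q$ in a small ball of $H^s$, the operator $\LL+\kappa:H^{s+1}_+\to H^s_+$ is invertible by a Neumann series. The function
\[
m_\kappa:=(\LL+\kappa)^{-1}q_+\in H^{s+1}_+
\]
is holomorphic in $q$, with $\|m_\kappa\|_{H^{s+1}}\les\|q\|_{H^s}$. If $q\in H^\infty$ is real, then $m_\kappa,\dot m_\kappa\in H^\infty$ by elliptic regularity, and \eqref{Lax2} gives $(\LL+\kappa)(\dot m_\kappa-\PP m_\kappa)=0$. Therefore
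\begin{equation}\label{mdot}
\dot m_\kappa=\PP m_\kappa .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{PROP:BO}\,\textup{(i)}]
Write $2s=k-\vartheta$ with an integer $k\ge0$ and $\vartheta\in[0,1)$. Let
\[
\LL^{-\vartheta}q_+=\frac{\sin\pi\vartheta}{\pi}\int_0^\infty\kappa^{-\vartheta}m_\kappa\,d\kappa,
\]
with the convention that this is $q_+$ when $\vartheta=0$. Define
\[
\E(q)=\operatorname{Re}\langle\LL^kq_+,\LL^{-\vartheta}q_+\rangle .
\]
We apply \eqref{prod2} with $r=s,s-1,\dots,s-k+1$, all of which exceed $-s$. This shows that $\LL^kq_+$ is holomorphic in $q$ with values in $H^{s-k}$, and equals $(D+1)^kq_++O(\|q\|_{H^s}^2)$. By \eqref{res},
\[
\|m_\kappa-(D+1+\kappa)^{-1}q_+\|_{H^{s+\vartheta}}\les(1+\kappa)^{\vartheta-1-\gamma}\|q\|_{H^s}^2 .
\]
So $\LL^{-\vartheta}q_+$ is holomorphic with values in $H^{s+\vartheta}=H^{k-s}$, and equals $(D+1)^{-\vartheta}q_++O(\|q\|^2_{H^s})$. For small real $q$, these expansions and Cauchy's estimate give
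\[
\E(q)\sim\|q\|_{H^s}^2,\qquad|d\E(q)[f]|\les\|q\|_{H^s}\|f\|_{H^s}.
\]
By \eqref{Lax2} and \eqref{mdot}, each of $q_+$, $\LL^kq_+$ and $m_\kappa$ solves $\dot f=\PP f$. As $\PP$ is skew-symmetric, $\dot\E=0$. Along a solution of \eqref{fBO} we therefore have $|\frac{d}{dt}\E|=|d\E(q)[g']|\les\E^{1/2}\|g'\|_{H^s}$. Integrating in time proves (i).
\end{proof}

\subsection{High frequencies}
For $\ld\ge1$, let $N$ be the dyadic number with $N\le\ld<2N$, and put $Q_\ld=P_{\le N/8}$. Let $\B$ be the Banach space of families $a=(a_\ld)_{\ld\ge1}$ such that $\ld\mapsto(a_\ld,Q_\ld a_\ld')\in\A\times L^1$ is continuous on each interval $[N,2N)$ and
\[
\|a\|_\B:=\sup_{\ld\ge1}\big(\|a_\ld\|_\A+\|Q_\ld a_\ld'\|_{L^1}\big)<\infty .
\]
Let $Y=L^2([1,\infty),\ld^{2s}d\ld)$. Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and spectrum in $[-1,1]$, and let $\chi_R=\chi(\cdot/R)$ for $R\geq4$.

\begin{lemma}\label{LEM:KT}
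Let $b\in\A$ and $w\in H^s$.

\textup{(i)} The operator
\[
(\K(b,w)a)_\ld=\dx^{-1}\big[b\,\Pi_{<-\ld}(wa_\ld)\big]
\]
is bounded on $\B$ with norm $\les\|b\|_\A\|w\|_{H^s}$. For each fixed $\ld$, the same bound holds on $\A$.

\textup{(ii)} For $a\in\B$, the limit
\[
\TT(w,a)(\ld)=\lim_{R\to\infty}\int_\R\chi_R\,w\,a_\ld\,e^{i\ld x}dx
\]
exists for almost every $\ld\ge1$, and $\|\TT(w,a)\|_Y\les\|w\|_{H^s}\|a\|_\B$.
\end{lemma}

\begin{proof}
(i) Let $r=\Pi_{<-\ld}(wa_\ld)$. By \eqref{prod3}, $\|r\|_{H^s}\les\|w\|_{H^s}\|a_\ld\|_\A$ and $\|br\|_{H^s}\les\|b\|_\A\|r\|_{H^s}$. The function $(1-Q_\ld)(br)$ has spectrum in $\{|\xi|\ge\frac18\}$, so its primitive lies in $H^{s+1}$ with the required bound.

It remains to bound $Q_\ld(br)$ in $L^1$. For $K\ge N$, let $r_K$ be the sharp restriction of $r$ to the frequencies $K\le|\xi|<2K$. In $Q_\ld(br_K)$ we may replace $b$ by a smooth localization to the frequencies $K/2\le|\xi|\le4K$. This localization has $L^2$ norm $\les K^{-1-s}\|b'\|_{H^s}$. Hence
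\[
\|Q_\ld(br)\|_{L^1}\les\sum_{K\ge N}K^{-1-2s}\|b'\|_{H^s}\|r\|_{H^s}\les\|b\|_\A\|r\|_{H^s}.
\]
Continuity in $\ld$ follows from the strong continuity of $\Pi_{<-\ld}$.

(ii) Normalize $\|a\|_\B=1$ and write $a_\ld=h+\ell$ with $\ell=Q_\ld a_\ld$. Then $\|h\|_{H^{s+1}}\les1$, and $h$ has spectrum in $\{|\xi|\ge N/8\}$. With $s_-=\max(-s,0)<\frac12$, we have for $f\in H^s$
\[
\Big|\int fhe^{i\ld x}dx\Big|\les\sum_{K\gtrsim N}K^{s_-}K^{-1-s}\|f\|_{H^s}\les\ld^{s_--1-s}\|f\|_{H^s}.
\]
The right-hand side belongs to $Y$, and $\chi_Rw\to w$ in $H^s$. This settles the contribution of $h$.

The function $\chi_R\ell e^{i\ld x}$ has spectrum in $[N/2,4N]$. In the contribution of $\ell$, we may thus replace $w$ by its sharp restriction $w_N$ to $N/2\le|\xi|\le4N$. Let $\mathcal C_N(x,\ld)=\int_0^xw_N(y)e^{i\ld y}dy$. Integration by parts gives
\[
\int\chi_R\,\ell\,w_Ne^{i\ld x}dx=-\int\chi_R\,\ell'\,\mathcal C_N\,dx-\int\chi'(y)\,\ell(Ry)\,\mathcal C_N(Ry,\ld)\,dy .
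\]
Since $\|\ell\|_{L^\infty}+\|\ell'\|_{L^1}\les1$, this is $O(\sup_x|\mathcal C_N(x,\ld)|)$. It converges as $R\to\infty$ whenever the limits $\mathcal C_N(\pm\infty,\ld)$ exist. Proposition~\ref{PROP:Car} and $\sum_NN^{2s}\|w_N\|_{L^2}^2\les\|w\|_{H^s}^2$ complete the proof.
\end{proof}

Let $\eps>0$ be small, and let $\U$ be the convex set of real functions $F$ with $q=F'\in H^\infty$ and $\|q\|_{H^s}\le\eps$. We do not assume that $F$ is bounded. Put $E=e^{iF}$. From $E'=iqE$ and \eqref{prod3} we get $\|E'\|_{H^s}\les\|q\|_{H^s}(1+\|E'\|_{H^s})$. Hence
\begin{equation}\label{Ebd}
\|E^{\pm1}\|_\A\les1,\qquad\|(E^{\pm1})'\|_{H^s}\les\|F'\|_{H^s}.
\end{equation}
By Lemma~\ref{LEM:KT}, the equation
\begin{equation}\label{Jost}
a=1-\K(E^{-1},E')a
\end{equation}
has a unique solution $a\in\B$, given by a Neumann series, and $\|a-1\|_\B\les\|F'\|_{H^s}$. We define
\[
\Psi(F)=\TT(E',a),\qquad\Psi_0(F)=\TT(E',1).
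\]
Up to a constant, $\Psi_0(F)(\ld)$ is $\widehat{E'}(-\ld)$. So $\Psi_0$ is the Fourier transform of Tao's gauged variable.

By \eqref{prod3}, the bounds \eqref{Ebd} and the construction persist when $F$ is replaced by $F+n$, for complex $n$ in a small fixed ball of $\A$. All of these objects are holomorphic in $n$. Moreover, $\|(\Psi-\Psi_0)(F+n)\|_Y\les\|F'+n'\|_{H^s}^2$. Cauchy's estimates, on the fixed ball and on the ball of radius $\eps$, give for $F\in\U$
\begin{equation}\label{dPsi}
\|d\Psi(F)\|+\|d^2\Psi(F)\|\les1,\qquad\|d(\Psi-\Psi_0)(F)\|\les\eps,
\end{equation}
as linear or bilinear maps from $\A$ to $Y$.

\begin{lemma}\label{LEM:Psidot}
For $F\in\U$, we have $\dot\Psi(\ld)=-i\ld^2\Psi(\ld)$ for almost every $\ld\geq1$.
\end{lemma}

\begin{proof}
Fix $\ld$ and write $a=a_\ld$. Since $E'\in H^\infty$, repeated use of $a'=-E^{-1}\Pi_{<-\ld}(E'a)$ shows that $a'\in H^\infty$. Differentiating \eqref{Jost} shows in the same way that $\dot a'\in H^\infty$, and also that $\dot a(-\infty)=0$.

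For bounded $b$ with $b'\in H^\infty$, and $f=e^{i\ld x}Eb$, we have
\begin{equation}\label{equiv}
(D-\ld)f=\Pi_+(qf)\quad\Longleftrightarrow\quad b'=-E^{-1}\Pi_{<-\ld}(E'b).
\end{equation}
Thus $\varphi=e^{i\ld x}Ea$ solves $(D-\ld)\varphi=\Pi_+(q\varphi)$. In particular, $\varphi$ has spectrum in $[0,\infty)$, and so does $\dot\varphi$. Also, $r=-(D-q-\ld)\varphi=\Pi_-(q\varphi)\in H_-^\infty$.

Let $f=\D_+\varphi+i\ld^2\varphi$. This function has spectrum in $[0,\infty)$. Since $q$, $\dot F$ and $a'$ lie in $H^\infty$, differentiating $\varphi$ shows that $f=e^{i\ld x}Eb$ with $b-\dot a\in H^\infty$. So $b(-\infty)=0$. By \eqref{Lax},
\[
(D-q-\ld)f=-\D_-r-i\ld^2r\in L^2_- .
\]
It follows that $(D-\ld)f$ lies in $L^2_+$ and equals $\Pi_+(qf)$. By \eqref{equiv}, $b=-\K(E^{-1},E')b$ at this value of $\ld$. Lemma~\ref{LEM:KT}\,(i) then forces $b=0$. Hence \eqref{density} holds with $c=-i\ld^2$.

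We multiply \eqref{density} by $\chi_R$ and integrate. The terms that are derivatives of $L^2$ functions contribute $O(R^{-1/2})$, because $\|\chi_R'\|_{L^2}\les R^{-1/2}$. In $\int\chi_Rq_+'\varphi$, both $q_+'$ and $\varphi$ have spectrum in $[0,\infty)$. We may therefore replace $q_+'$ by $P_{\le2/R}q_+'$, which has $L^2$ norm $O(R^{-1})$. So this term is also $O(R^{-1/2})$. The same argument applies to $\int\chi_Rq_-'r$. We have shown that
\[
\int\chi_R(q\varphi)^{\displaystyle\cdot}\,dx=-i\ld^2\int\chi_R\,q\varphi\,dx+O(R^{-1/2}),
\]
with a constant depending on $q$ and $\ld$. Now $iq\varphi=E'ae^{i\ld x}$ and $\dot\Psi=\TT(\dot E',a)+\TT(E',\dot a)$. Letting $R\to\infty$ and using Lemma~\ref{LEM:KT}\,(ii) proves the claim.
\end{proof}

\subsection{Low frequencies}
The equation for $P_{\le4}F$ contains $P_{\le4}(q^2)$, which is not controlled by $\|q\|_{H^s}$ when $s<0$. We remove this term by a correction. With $m=m_0$, define
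\[
\Gamma(q)=\dx^{-1}P_{\le4}(qm),\qquad G(F)=P_{\le4}F+\Gamma(q).
\]
By \eqref{prod4}, $\Gamma$ is holomorphic from a small ball of $H^s$ to $\A$, and $\|\Gamma(q)\|_\A\les\|q\|_{H^s}^2$. So for $\|q\|_{H^s}\le\eps$,
\begin{equation}\label{dGamma}
\|d\Gamma(q)\|\les\eps,\qquad\|d^2\Gamma(q)\|\les1 .
\end{equation}

\begin{lemma}\label{LEM:Gdot}
There is a Lipschitz map $\NN$ from a small ball of $H^s$ to $\A$ such that $\dot G=\NN(q)$ for all $F\in\U$.
\end{lemma}

\begin{proof}
Take $\ld=-1$, $\varphi=1+m$ and $p=\Pi_-(q\varphi)$. Inserting $\Pi_+(qm)=(D+1)m-q_+$ into \eqref{mdot} gives $\dot m=im''-2m'+2q_+'\varphi$. This says that $\D_+\varphi=0$. Also, $-(D-q+1)\varphi=p-1$. Thus \eqref{density} becomes
\[
(q\varphi)^{\displaystyle\cdot}=\dx\big[(i\dx-2)(q\varphi)-2iq_+'\varphi+2q\big]+2(q_+'m-q_-'p).
\]
We have $\dx G=P_{\le4}(q\varphi)$, and $\dot G$ vanishes at $-\infty$. Therefore
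\[
\dot G=\NN(q):=P_{\le4}\big[(i\dx-2)(q\varphi)-2iq_+'\varphi+2q\big]+2\dx^{-1}P_{\le4}(q_+'m-q_-'p).
\]
The functions $m$, $q\varphi$ and $p$ are bounded holomorphic functions of $q$ with values in $H^s$. In each of the products $q_+'m$ and $q_-'p$, the two factors have spectrum in the same half-line. Under $P_{\le4}$, we may thus apply $P_{\le8}$ to each factor, and the result is bounded in $L^1\cap H^s$. So $\NN$ is bounded and holomorphic with values in $\A$. It is therefore Lipschitz on a smaller ball.
\end{proof}

\subsection{The difference estimate}
The pair $(\Psi,G)$ serves as a system of coordinates.

\begin{lemma}\label{LEM:chart}
Let $\eps$ be sufficiently small. If $F_1,F_2\in\U$ and $n=F_1-F_2\in\A$, then
\[
\|n\|_\A\sim\Delta:=\|\Psi(F_1)-\Psi(F_2)\|_Y+\|G(F_1)-G(F_2)\|_\A .
\]
\end{lemma}

\begin{proof}
We integrate along the segment from $F_2$ to $F_1$. By \eqref{Ebd}, \eqref{dPsi} and \eqref{dGamma}, we get $\Delta+\|E_1-E_2\|_\A\les\|n\|_\A$ and
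\[
\|\Pi_{<-1}(E_1'-E_2')\|_{H^s}+\|P_{\le4}n\|_\A\les\Delta+\eps\|n\|_\A .
\]
Since $E_1'-E_2'=iE_1n'+iq_2(E_1-E_2)$, the same bound holds for $\|\Pi_{<-1}(E_1n')\|_{H^s}$. The spectrum of $P_1E_1^{-1}$ lies in $[-2,2]$, so
\[
\Pi_{<-4}n'=\Pi_{<-4}\big[E_1^{-1}\,\Pi_{<-1}(E_1n')\big]+\Pi_{<-4}\big[(1-P_1)E_1^{-1}\cdot(1-\Pi_{<-1})(E_1n')\big].
\]
By \eqref{Ebd}, $\|(1-P_1)E_1^{-1}\|_\A\les\eps$. Hence $\|\Pi_{<-4}n'\|_{H^s}\les\Delta+\eps\|n\|_\A$. As $n$ is real, this controls $\|(1-P_{\le4})n\|_\A$. Altogether, $\|n\|_\A\les\Delta+\eps\|n\|_\A$, and the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:BO}\,\textup{(ii)}]
Choose real primitives $F_j(0)$ of $q_j(0)$ with $F_1(0)-F_2(0)=n_0$, and set
\[
F_j(t)=F_j(0)+\int_0^t(\Hil q_j'-q_j^2+g_j)\,dt' .
\]
Then $\dx F_j=q_j$, and $F_j(t)\in\U$ if $\eps_1$ is small. Moreover, $F_j-F_j(0)$ and $n=F_1-F_2$ belong to $C^1([0,T];\A)$. By Lemmas~\ref{LEM:Psidot} and~\ref{LEM:Gdot},
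\begin{align*}
\dt\Psi(F_j)&=-i\ld^2\Psi(F_j)+d\Psi(F_j)[g_j],\\
\dt G(F_j)&=\NN(q_j)+P_{\le4}g_j+d\Gamma(q_j)[g_j'].
\end{align*}
We subtract the equations for $j=1,2$ and integrate, noting that $e^{-it\ld^2}$ is unitary on $Y$. Lemma~\ref{LEM:chart}, \eqref{dPsi} and \eqref{dGamma} give
\[
\|n(t)\|_\A\les\|n_0\|_\A+\int_0^t\Big((1+\|g_1\|_\A)\|n\|_\A+\|g_1-g_2\|_\A\Big)dt' .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\section{Bilinear estimates for the Schr\"odinger-part}\label{SEC:S}

All implicit constants in this section are independent of $T$. We allow matrix potentials in order to treat differences of solutions.

\begin{proposition}\label{PROP:S}
There is $\eps_2>0$ with the following property. Let $d\le3$, and let $u$ be a smooth $\C^d$-valued solution of
\[
i\dt u+\dx^2u=Vu\quad\text{on }[0,T],
\]
where $V$ is a smooth $d\times d$ matrix with $\|V\|_{L^2_TH^s}\le\eps_2$. Assume that either
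\begin{center}
\textup{(a)} $d=1$ and $V$ is real, \qquad or \qquad \textup{(b)} $T\le1$.
\end{center}
Then
\[
\|u\|_{L^\infty_TH^\sigma}^2+\max_{j,l}\|\dx(u_j\cj{u_l})\|_{L^2_TH^s}\les\|u(0)\|_{H^\sigma}^2 .
\]
\end{proposition}

\subsection{A space for products}
For functions on $[0,T]\times\R$, define
\[
\|f\|_\M=\|f\|_{L^\infty_TL^1_x}+\sup_KK^{-\frac12}\|P_{\le K}\dx f\|_{L^2_{T,x}},\qquad
\|W\|_*=\sup_{\|f\|_\M\le1}\Big|\iint Wf\,dxdt\Big| .
\]
Bernstein's inequality and integration by parts give
\begin{equation}\label{star1}
\|P_1W\|_*\les T^{\frac12}\|W\|_{L^2_TH^s},\qquad\|\dx P_1W\|_*\les\|W\|_{L^2_TH^s},
\end{equation}
and
\begin{equation}\label{star2}
\|W\|_*\les K^{-\frac12}\|W\|_{L^2_{T,x}}\quad\text{if $W$ has spectrum in }\{K/2\le|\xi|\le2K\}.
\end{equation}
Call a function $\Phi(t,x)$ \emph{admissible} if $|\Phi|\le1$ and $\|\Phi f\|_\M\le\|f\|_\M$ for all $f$. For example, $\mathbf 1_{[0,t_0]}(t)$ is admissible. Let
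\[
\|S\|_\circ=\sup_{\Phi\text{ admissible}}\Big|\iint S\Phi\,dxdt\Big| .
\]
All three norms are invariant under conjugation and spatial translation. Moreover,
\begin{equation}\label{circ}
\|Wf\|_\circ\le\|W\|_*\|f\|_\M,\qquad\|W^z-W\|_*\le|z|\,\|\dx W\|_* .
\end{equation}

\begin{lemma}\label{LEM:adm}
There is an absolute constant $c>0$ such that, whenever $\|h\|_\M\le1$, the functions $c\int_{\pm\infty}^xh(t,y)dy$ are admissible.
\end{lemma}

\begin{proof}
Let $\Phi=\int_{\pm\infty}^xh$, so that $|\Phi|\le1$, and let $\|f\|_\M\le1$. Fix $K$, and write $f_{\rm lo}=P_{\le K}f$ and $f_{\rm hi}=f-f_{\rm lo}$. Then
\[
\|f_{\rm hi}\|_{L^2_{T,x}}\les K^{-\frac12},\qquad\|f_{\rm lo}\|_{L^\infty_{T,x}}\les K,\qquad\|f_{\rm lo}\|_{L^4_{T,x}}\les K^{\frac14}.
\]
These follow from dyadic summation, Bernstein's inequality, and the Gagliardo-Nirenberg inequality $\|\phi\|_{L^4}^4\les\|\phi\|_{L^1}^2\|\phi'\|_{L^2}^2$, respectively. The same bounds hold for $h$. Each term on the right-hand side of
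\[
P_{\le K}\dx(f\Phi)=P_{\le K}\dx(f_{\rm hi}\Phi)+P_{\le K}\big(f_{\rm lo}'\Phi+f_{\rm lo}h_{\rm lo}+f_{\rm lo}h_{\rm hi}\big)
\]
is therefore $O(K^{1/2})$ in $L^2_{T,x}$.
\end{proof}

\subsection{The interaction estimate}

\begin{lemma}\label{LEM:Mor}
Let $V_0$ be smooth and real. For $j=1,2$, let $f_j$ and $S_j$ be smooth with $(i\dt+\dx^2-V_0)f_j=S_j$. Put
\[
[f_j]=\sup_z\|f_j\cj{f_j^z}\|_\M,\qquad\Theta_j=\sup_z\|S_j\cj{f_j^z}\|_\circ+\|\dx V_0\|_*[f_j].
\]
Then
\begin{align}
\|f_j\|_{L^\infty_TL^2}^2&\le\|f_j(0)\|_{L^2}^2+2\Theta_j,\label{mass}\\
\sup_h\|f_1\cj{f_2^h}\|_\M^2&\les\|f_1\|^2_{L^\infty_TL^2}\|f_2\|^2_{L^\infty_TL^2}+\Theta_1[f_2]+\Theta_2[f_1].\label{mor}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $\frac d{dt}\|f_j\|_{L^2}^2=2\operatorname{Im}\int S_j\cj{f_j}\,dx$, since time cutoffs are admissible. In \eqref{mor}, the $L^\infty_TL^1_x$ part of the norm is bounded by Cauchy-Schwarz.

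For the other part, let $w(t,x,y)=f_1(t,x)\cj{f_2(t,x+y)}$. Then
\[
\dt w=i\dx^2w-2i\dx\partial_yw-iUw+S,
\]
where
\[
U=V_0(x)-V_0(x+y),\qquad S=-iS_1(x)\cj{f_2(x+y)}+if_1(x)\cj{S_2(x+y)}.
\]
Fix $K$ and $h$. Let $J=DP_{\le K}^2$, acting in $x$. This operator is self-adjoint, and $Jf=\int\omega(z)f^zdz$ for a kernel with $\|\omega\|_{L^1}\les K$ and $\|z\omega\|_{L^1}\les1$. Define
\[
I(t)=\int_{-\infty}^h\int_\R(Jw)\cj w\,dxdy .
\]
Then $|I(t)|\les K\|f_1(t)\|_{L^2}^2\|f_2(t)\|_{L^2}^2$. After a Fourier transform in $x$, the first two terms in the equation for $w$ contribute $2\xi\partial_y|\widehat w|^2$ to $\dt|\widehat w|^2$. Hence
\begin{equation}\label{Idot}
\frac{dI}{dt}=2\|P_{\le K}\dx(f_1\cj{f_2^h})\|_{L^2_x}^2+\int_{-\infty}^h\int_\R\Big(2\operatorname{Re}(S\,\cj{Jw})-i([J,U]w)\cj w\Big)dxdy .
\end{equation}

We integrate \eqref{Idot} over $[0,T]$. Consider first the error terms that contain $S_1$ or $V_0(x)$. Carrying out the $y$ integration produces the weight
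\[
\Phi_z(t,x)=\int_{-\infty}^{x+h}\cj{f_2}f_2^z .
\]
By Lemma~\ref{LEM:adm}, this weight is $O([f_2])$ times an admissible function. These two terms are bounded by constant multiples of
\[
\int|\omega(z)|\Big|\iint S_1\cj{f_1^z}\,\Phi_z\,dxdt\Big|dz\quad\text{and}\quad\int|\omega(z)|\Big|\iint(V_0^z-V_0)f_1^z\cj{f_1}\;\cj{\Phi_z}\,dxdt\Big|dz .
\]
By \eqref{circ} and the bounds for $\omega$, both are $\les K\Theta_1[f_2]$.

In the terms that contain $S_2$ or $V_0(x+y)$, we take $x+y$ as the new spatial variable. This gives expressions of the same form, with the indices exchanged and with the weight $\int_{x-h}^\infty f_1\cj{f_1^z}$ or its conjugate. They are $\les K\Theta_2[f_1]$. Dividing by $K$ proves \eqref{mor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:S}]
We may assume that $\|u(0)\|_{H^\sigma}=1$. Write $V=V_0+W$, where $V_0=P_1V$ in case (a) and $V_0=0$ in case (b). In case (a), $P_1W$ has spectrum in $\{1\le|\xi|\le2\}$. So in both cases, \eqref{star1} and \eqref{star2} give
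\[
\|\dx V_0\|_*^2+\sum_KK^{2\sigma}\|P_KW\|_*^2\les\eps_2^2 .
\]
Introduce the frequency envelope
\[
\alpha_N=N^{-\sigma}\sum_K\min\Big(\frac KN,\frac NK\Big)^{\gamma}K^\sigma\big(\|P_Ku(0)\|_{L^2}+\eps_2^{-1}\|P_KW\|_*\big).
\]
It satisfies $\|P_Nu(0)\|_{L^2}\le\alpha_N$ and $\|P_NW\|_*\le\eps_2\alpha_N$. Since $0<\gamma<\sigma$, we also have
\begin{equation}\label{env}
\sum_NN^{2\sigma}\alpha_N^2\les1,\qquad\alpha_{2N}\sim\alpha_N,\qquad\sum_{\max(K,M)\gtrsim N}\alpha_K\alpha_M\les\alpha_N .
\end{equation}
Let
\[
A=\sup_{j,l,N,M,h}\frac{\|P_Nu_j\,\cj{(P_Mu_l)^h}\|_\M}{\alpha_N\alpha_M}.
\]
This number is finite, because $u$ is smooth and $\alpha_N\ge\alpha_1N^{-\sigma-\gamma}>0$.

The function $f=P_Nu_j$ satisfies the equation in Lemma~\ref{LEM:Mor} with source
\[
[P_N,V_0]u_j+P_N(Wu)_j .
\]
Write $P_N\phi=\int\omega_N(z)\phi^zdz$, so that $\|\omega_N\|_{L^1}+\|z\omega_N\|_{L^1}\les1$. The source is then
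\[
\sum_{M\sim N}\int\omega_N(z)(V_0^z-V_0)(P_Mu_j)^z\,dz+\sum_{\max(K,M)\gtrsim N}\int\omega_N(z)\big((P_KW)^z(P_Mu)^z\big)_j\,dz .
\]
We multiply by a translate of $\cj f$ and use \eqref{circ} and \eqref{env}. The quantity $\Theta$ associated with $f$ in Lemma~\ref{LEM:Mor} satisfies
\[
\Theta\les\eps_2A\alpha_N\Big(\alpha_N+\sum_{\max(K,M)\gtrsim N}\alpha_K\alpha_M\Big)\les\eps_2A\alpha_N^2 .
\]
Now \eqref{mass} gives $\|P_Nu\|^2_{L^\infty_TL^2}\les(1+\eps_2A)\alpha_N^2$. Inserting this into \eqref{mor} gives
\[
A^2\les(1+\eps_2A)^2+\eps_2A^2 .
\]
Hence $A\les1$ if $\eps_2$ is small. Consequently, $\|P_Nu\|_{L^\infty_TL^2}\les\alpha_N$ and
\[
N^s\|P_N\dx(u_j\cj{u_l})\|_{L^2_{T,x}}\les N^{s+\frac12}\sum_{\max(K,M)\gtrsim N}\alpha_K\alpha_M\les N^\sigma\alpha_N .
\]
Square summation in $N$ completes the proof.
\end{proof}

\section{Well-posedness}\label{SEC:WP}

\subsection{Global well-posedness}
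We now prove Theorem~\ref{THM:GWP}. The map $(u,v)\mapsto(\cj u(-t,-x),v(-t,-x))$ preserves solutions, so it suffices to consider $t\ge0$. For $0<\delta\le1$, consider the system
\begin{equation}\label{dSBO}
\left\{\begin{aligned}
&i\dt u+\dx^2u=Vu,\qquad V=\delta(v+\beta|u|^2),\\
&\dt v-\Hil\dx^2v+\rho\,\dx(v^2)=\dx g,\qquad g=\delta|u|^2 .
\end{aligned}\right.
\end{equation}
For $0<\theta\le1$, let
\[
\mathcal S_\theta(u,v)=(\tilde u,\tilde v)=\big(\theta^{\frac12}u(\theta\,\cdot),\theta v(\theta\,\cdot)\big).
\]
If $(u,v)$ solves \eqref{SBO}, then $t\mapsto \mathcal S_\delta\big((u,v)(\delta^2t)\big)$ solves \eqref{dSBO}. This scaling preserves the mass. With $\mu=\min(\sigma,\frac12)$ and a constant $C_*\geq1$, we have
\begin{equation}\label{scale}
\begin{gathered}
\|\tilde u\|_{H^\sigma}\le C_*\big(\|u\|_{L^2}+\theta^\mu\|u\|_{H^\sigma}\big),\qquad\|\tilde v\|_{H^s}\le\theta^\mu\|v\|_{H^s},\\
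\|(u,v)\|_{\HH^s}\le\theta^{-\sigma-\frac12}\|(\tilde u,\tilde v)\|_{\HH^s}.
\end{gathered}
\end{equation}
Separating low and high frequencies also gives
\begin{equation}\label{lowfreq}
\|f\cj h\|_{H^{s+1}}\les\|f\|_{L^2}\|h\|_{L^2}+\|\dx(f\cj h)\|_{H^s}.
\end{equation}

\begin{lemma}\label{LEM:step}
There are constants $C_0\ge1$ and $\eps_0,c_0\in(0,1)$, with $C_0\eps_0\le\eps_1/2$, such that the following holds. Let $B\ge1$, $\tau=c_0B^{-4}$, $\delta\le\tau^{1/2}$ and $T\le\tau\delta^{-2}$. If $(u,v)$ is a smooth solution of \eqref{dSBO} on $[0,T]$ with
\begin{equation}\label{hyp}
\|u(0)\|_{H^\sigma}\le B,\qquad\|v(0)\|_{H^s}\le\eps_0,
\end{equation}
then
\[
\|u\|_{L^\infty_TH^\sigma}\le C_0B,\qquad\|\dx|u|^2\|_{L^2_TH^s}\le C_0B^2,\qquad\|v\|_{L^\infty_TH^s}\le C_0\eps_0 .
\]
\end{lemma}

\begin{proof}
By a continuity argument in $T$, it suffices to assume that
\[
\|V\|_{L^2_TH^s}\le\eps_2,\qquad\|v\|_{L^\infty_TH^s}\le\eps_1,
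\]
and to prove the conclusions together with $\|V\|_{L^2_TH^s}\le\eps_2/2$. The two bounds for $u$ follow from Proposition~\ref{PROP:S}\,(a). By \eqref{lowfreq},
\[
\|V\|_{L^2_TH^s}\les\delta T^{\frac12}(1+B^2)+\delta B^2\les c_0^{1/2}.
\]
By Proposition~\ref{PROP:BO}\,(i),
\[
\|v\|_{L^\infty_TH^s}\les\eps_0+\delta T^{\frac12}\|\dx|u|^2\|_{L^2_TH^s}\les\eps_0+c_0^{1/2}.
\]
We choose $C_0$ large, then $\eps_0=\eps_1/(2C_0)$, and finally $c_0$ small.
\end{proof}

\noindent\textbf{Step 1: A priori bounds.}
Let $(u,v)$ be a smooth solution of \eqref{SBO}. Put $B=2C_*\|u_0\|_{L^2}+1$ and $\tau=c_0B^{-4}$, and define $\theta$ by $\theta^\mu=(2C_*C_0)^{-1}$. By \eqref{scale}, there is $\delta_0\le\tau^{1/2}$, depending only on a bound for $\|(u_0,v_0)\|_{\HH^s}$, such that $\mathcal S_{\delta_0}(u_0,v_0)$ satisfies \eqref{hyp}. Let $\delta_k=\theta^k\delta_0$.

Suppose that $\mathcal S_{\delta_k}((u,v)(k\tau))$ satisfies \eqref{hyp}. By Lemma~\ref{LEM:step}, the two components of $\mathcal S_{\delta_k}((u,v)(t))$ are bounded by $C_0B$ and $C_0\eps_0$ for $k\tau\le t\le(k+1)\tau$, as long as the solution exists. We apply $\mathcal S_\theta$ at time $(k+1)\tau$. By \eqref{scale}, conservation of mass, and the choice of $B$ and $\theta$, the pair $\mathcal S_{\delta_{k+1}}((u,v)((k+1)\tau))$ again satisfies \eqref{hyp}. Induction on $k$ and \eqref{scale} give
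\[
\|(u,v)(t)\|_{\HH^s}\les B\big(\delta_0\theta^{t/\tau}\big)^{-\sigma-\frac12}.
\]
This is \eqref{growth}.

The bound holds for every $s>-\frac12$. If a smooth solution had a finite maximal time of existence, it would stay bounded in every $\HH^k$. By the equation, it would converge in $\HH^\infty$ at that time, and Proposition~\ref{PROP:LMP} would extend it. So all smooth solutions are global.

\medskip
\noindent\textbf{Step 2: Difference estimate.}
Let $(u_j,v_j)$, $j=1,2$, be smooth solutions of \eqref{SBO} with data of norm at most $R$ in $\HH^s$. Assume that $\widehat{v_1}(0,\cdot)=\widehat{v_2}(0,\cdot)$ on $(-1,1)$. We claim that for every $T>0$,
\begin{equation}\label{Lip}
\|(u_1-u_2,v_1-v_2)\|_{L^\infty_T\HH^s}\le C(R,T)\|(u_1-u_2,v_1-v_2)(0)\|_{\HH^s}.
\end{equation}

Let $B=2C_*R+1$. We rescale with a small $\delta=\delta(R,T)$ and keep the same notation. By Step 1 and \eqref{scale}, the rescaled solutions satisfy the bounds in \eqref{hyp} at every time in $[0,\delta^{-2}T+1]$. Let $U=u_1-u_2$. Initially $v_1-v_2=n_0'$, where $\|n_0\|_\A$ is controlled by the right-hand side of \eqref{Lip}.

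We work on the interval $[0,1]$. Lemma~\ref{LEM:step} and \eqref{lowfreq} give
\[
\|V_j\|_{L^2_tH^s}+\|g_j\|_{L^2_t\A}\les\delta B^2 .
\]
Set
\[
\Lambda=\|U(0)\|_{H^\sigma}+2\eps_2^{-1}\|V_1-V_2\|_{L^2_tH^s}.
\]
We have $i\dt U+\dx^2U=V_1U+(V_1-V_2)u_2$. If $\Lambda=0$, then $U=0$. Otherwise, the vector $(u_1,u_2,U/\Lambda)$ solves a Schr\"odinger equation with potential
\[
\begin{pmatrix}V_1&0&0\\0&V_2&0\\0&(V_1-V_2)/\Lambda&V_1\end{pmatrix}.
\]
For small $\delta$, this potential has norm at most $\eps_2$ in $L^2_tH^s$. We apply Proposition~\ref{PROP:S}\,(b), \eqref{lowfreq}, and the identity $|u_1|^2-|u_2|^2=U\cj{u_1}+u_2\cj U$. In either case we obtain
\[
\|U\|_{L^\infty_tH^\sigma}\les B\Lambda,\qquad\|g_1-g_2\|_{L^2_tH^{s+1}}\les\delta B^2\Lambda .
\]
By Proposition~\ref{PROP:BO}\,(ii), $v_1-v_2=\dx n$ with $\|n\|_{L^\infty_t\A}\les\|n_0\|_\A+\delta B^2\Lambda$. Since $V_1-V_2=\delta\,\dx n+\beta(g_1-g_2)$, it follows that
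\[
\Lambda\les\|U(0)\|_{H^\sigma}+\|n_0\|_\A+\delta B^2\Lambda .
\]
For small $\delta$ we absorb the last term, and conclude that
\[
\|U\|_{L^\infty_tH^\sigma}+\|n\|_{L^\infty_t\A}\les B\big(\|U(0)\|_{H^\sigma}+\|n_0\|_\A\big).
\]
Repeating this on $\lceil\delta^{-2}T\rceil$ unit intervals and undoing the scaling proves \eqref{Lip}.

\medskip
\noindent\textbf{Step 3: Construction of the flow and continuity.}
Let $\Sigma$ denote the solution map on $\HH^\infty$, and let $\phi_j\in\HH^\infty$ converge to $\phi$ in $\HH^s$. The data $\phi_j$ and $P_{\le N}\phi_j$ have the same Fourier transform on $(-1,1)$. By \eqref{Lip} and the precompactness of $\{\phi_j\}$,
\[
\sup_j\|\Sigma(\phi_j)-\Sigma(P_{\le N}\phi_j)\|_{L^\infty_T\HH^s}\le C\sup_j\|(1-P_{\le N})\phi_j\|_{\HH^s}\longrightarrow0\quad\text{as }N\to\infty .
\]
For fixed $N$, we have $P_{\le N}\phi_j\to P_{\le N}\phi$ in $\HH^k$, where $k=\max(s,2)$. Step 1 at regularity $k$ lets us cover $[0,T]$ by finitely many applications of Proposition~\ref{PROP:LMP}. So $\Sigma(P_{\le N}\phi_j)$ converges in $C([0,T];\HH^k)$ as $j\to\infty$. Therefore $\Sigma(\phi_j)$ is a Cauchy sequence in $C([0,T];\HH^s)$.

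Thus $\Sigma$ maps Cauchy sequences to Cauchy sequences, and so it has a unique continuous extension to $\HH^s$. The bounds \eqref{growth} and \eqref{Lip} pass to the limit on approximating each datum $\phi$ by $P_{\le N}\phi$. This proves Theorem~\ref{THM:GWP}.\qed

\subsection{Ill-posedness at the endpoint}
We use the following part of \cite[Theorem 1.1 and Corollary 2.2]{GGM}. Let $q$ solve \eqref{BO} with real Schwartz datum $\phi$, and suppose that the operator $f\mapsto Df-\Pi_+(\phi f)$ on $L^2_+$ is not nonnegative. Then there are an integer $n\ge1$, points $p_1,\dots,p_n$ in the upper half-plane with distinct imaginary parts, and $q_\infty\in H^1$, such that
\begin{equation}\label{SR}
q(t)-\sum_{k=1}^nR_{p_k}\Big(\cdot-\frac t{\operatorname{Im}p_k}\Big)-e^{t\Hil\dx^2}q_\infty\longrightarrow0\quad\text{in }H^1\text{ as }t\to+\infty,
\end{equation}
where $R_p(x)=2\operatorname{Im}p/|x+p|^2$.

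\begin{lemma}\label{LEM:eig}
For every $\eps>0$, there is a real Schwartz function $\phi$ with $\|\phi\|_{\dot H^{-1/2}}\le\eps$ for which the above operator is not nonnegative.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\eps$. Then $\int\phi|f|^2\le\|f\|_{\dot H^{1/2}}^2$ for all such $\phi$ and all $f$ with $\widehat f\in C_c^\infty(0,\infty)$. By duality, $\||f|^2\|_{\dot H^{1/2}}\le\eps^{-1}\|f\|_{\dot H^{1/2}}^2$. By polarization,
\[
\|f\cj h\|_{\dot H^{1/2}}\les\eps^{-1}\|f\|_{\dot H^{1/2}}\|h\|_{\dot H^{1/2}}
\]
for $f,h$ in this class. Replace $f$ by $f(\cdot/R)$ and let $R\to\infty$. This gives $|f(0)|\les\eps^{-1}\|f\|_{\dot H^{1/2}}$, which is false because $\int_0^\infty\xi^{-1}d\xi=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:ILL}]
Fix $j\geq1$. Let $\phi$ be given by Lemma~\ref{LEM:eig} with $\eps=1/j$, and let $q$ be the corresponding solution of \eqref{BO}. By \eqref{SR} and the dispersive decay of free waves, $q(t,\cdot+t/\operatorname{Im}p_1)$ converges weakly in $L^2$ to $R_{p_1}$. The function $\widehat{R_{p_1}}$ is continuous and nonzero at the origin, so $\int|\widehat{R_{p_1}}|^2|\xi|^{-1}d\xi=\infty$. By weak lower semicontinuity, there are $\kappa>0$ and $T_j$ such that
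\[
\int_\R\frac{|\widehat q(t,\xi)|^2}{(\kappa^2+\xi^2)^{1/2}}\,d\xi\ge j^2\quad\text{for all }t\ge T_j .
\]
Choose $\Lambda\ge\kappa^{-1}$ with $\Lambda^2\ge jT_j$, and set $v_j(t,x)=\rho^{-1}\Lambda q(\Lambda^2t,\Lambda x)$. Then $(0,v_j)$ solves \eqref{SBO}, and
\[
\|\rho v_j(t)\|_{H^{-1/2}}^2=\int_\R\frac{|\widehat q(\Lambda^2t,\xi)|^2}{(\Lambda^{-2}+\xi^2)^{1/2}}\,d\xi .
\]
This is at most $j^{-2}$ at $t=0$, and at least $j^2$ for all $t\ge1/j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} J. Angulo, C. Matheus, D. Pilod, \emph{Global well-posedness and non-linear stability of periodic traveling waves for a Schr\"odinger-Benjamin-Ono system}, Commun. Pure Appl. Anal. 8 (2009), 815--844.

\bibitem{BOP} D. Bekiranov, T. Ogawa, G. Ponce, \emph{Interaction equations for short and long dispersive waves}, J. Funct. Anal. 158 (1998), 357--388.

\bibitem{BL} H. Biagioni, F. Linares, \emph{Ill-posedness for the derivative Schr\"odinger and generalized Benjamin-Ono equations}, Trans. Amer. Math. Soc. 353 (2001), 3649--3659.

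\bibitem{BK} T. L. Bock, M. D. Kruskal, \emph{A two-parameter Miura transformation of the Benjamin-Ono equation}, Phys. Lett. A 74 (1979), 173--176.

\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem{CFLOP} A. Chapouto, J. Forlano, G. Li, T. Oh, D. Pilod, \emph{Intermediate long wave equation in negative Sobolev spaces}, Proc. Amer. Math. Soc. Ser. B 11 (2024), 452--468.

\bibitem{CW} R. Coifman, M. Wickerhauser, \emph{The scattering transform for the Benjamin-Ono equation}, Inverse Problems 6 (1990), 825--861.

\bibitem{CGT} J. Colliander, M. Grillakis, N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{CHT} J. Colliander, J. Holmer, N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008), 4619--4638.

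\bibitem{CC} D. F. Correa-Casta\~neda, \emph{Well-posedness of the Schr\"odinger-Intermediate Long Wave system}, arXiv:2606.22763.

\bibitem{DF} P. Dai, J. Forlano, \emph{Local and global well-posedness for the extended Schr\"odinger-Benjamin-Ono system}, arXiv:2606.19250.

\bibitem{FA} A. S. Fokas, M. J. Ablowitz, \emph{The inverse scattering transform for the Benjamin-Ono equation---a pivot to multidimensional problems}, Stud. Appl. Math. 68 (1983), 1--10.

\bibitem{GGM} L. Gassot, P. G\'erard, P. D. Miller, \emph{A proof of the soliton resolution conjecture for the Benjamin-Ono equation}, arXiv:2601.10488.

\bibitem{GL} L. Gassot, T. Laurens, \emph{Global well-posedness for the ILW equation in $H^s(\mathbb T)$ for $s>-\frac12$}, arXiv:2506.05149.

\bibitem{GKT} P. G\'erard, T. Kappeler, P. Topalov, \emph{Sharp well-posedness results of the Benjamin-Ono equation in $H^s(\mathbb T,\R)$ and qualitative properties of its solutions}, Acta Math. 231 (2023), 31--88.

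\bibitem{Hunt} R. A. Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{IT} M. Ifrim, D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023), e29.

\bibitem{IK} A. D. Ionescu, C. E. Kenig, \emph{Global well-posedness of the Benjamin-Ono equation in low-regularity spaces}, J. Amer. Math. Soc. 20 (2007), 753--798.

\bibitem{KLV} R. Killip, T. Laurens, M. Vi\c san, \emph{Sharp well-posedness for the Benjamin-Ono equation}, Invent. Math. 236 (2024), 999--1054.

\bibitem{LT} M. Lacey, C. Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. 7 (2000), 361--370.

\bibitem{LMP} F. Linares, A. J. Mendez, D. Pilod, \emph{Well-posedness for the extended Schr\"odinger-Benjamin-Ono system}, Vietnam J. Math. 52 (2024), 1043--1066.

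\bibitem{MP} L. Molinet, D. Pilod, \emph{The Cauchy problem for the Benjamin-Ono equation in $L^2$ revisited}, Anal. PDE 5 (2012), 365--395.

\bibitem{MST} L. Molinet, J.-C. Saut, N. Tzvetkov, \emph{Ill-posedness issues for the Benjamin-Ono and related equations}, SIAM J. Math. Anal. 33 (2001), 982--988.

\bibitem{Nak} A. Nakamura, \emph{B\"acklund transform and conservation laws of the Benjamin-Ono equation}, J. Phys. Soc. Japan 47 (1979), 1335--1340.

\bibitem{Pecher} H. Pecher, \emph{Rough solutions of a Schr\"odinger-Benjamin-Ono system}, Differential Integral Equations 19 (2006), 517--535.

\bibitem{PV} F. Planchon, L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 261--290.

\bibitem{Tao} T. Tao, \emph{Global well-posedness of the Benjamin-Ono equation in $H^1(\mathbf R)$}, J. Hyperbolic Differ. Equ. 1 (2004), 27--49.

\bibitem{Wu} Y. Wu, \emph{Jost solutions and the direct scattering problem of the Benjamin-Ono equation}, SIAM J. Math. Anal. 49 (2017), 5158--5206.

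\end{thebibliography}
\end{document}
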